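\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Constants of motion of the dispersive Degasperis--Procesi equation:\\ a short construction and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for every $n\ge2$, the dispersive Degasperis--Procesi equation on $\R$ or $\T$ has a constant of motion with quadratic part $\int(\partial_x^{n-1}(u-u_{xx}))^2dx$ which is analytic on a ball of $H^{n+1}$ of radius independent of $n$. The main theorem of Feola, Giuliani and Pasquali asserts this, and also that these functionals are local and that $n=1$ is allowed. We prove that both further assertions are false: locality is impossible for $n\ge3$, and for $n=1$ the space $H^2$ must be replaced by a smaller one. We also show that local constants of motion controlling the $H^{n+1}$-norm exist precisely when $3$ does not divide $n$.
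\end{abstract}

\tableofcontents

\section{Introduction}

The Degasperis--Procesi equation was found in \cite{DP} by a test of asymptotic integrability. Degasperis, Holm and Hone \cite{DHH} gave its Lax pair and derived infinitely many conservation laws from a Riccati equation. On a constant background $\cc\in\R\setminus\{0\}$ the equation reads
\begin{equation}\label{DP}
u_t-u_{xxt}-\cc u_{xxx}+4\cc u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=0 .
\end{equation}
Equivalently, $m_t=-(\cc+u)m_x-3u_xm$, where
\[
w:=u-u_{xx},\qquad m:=\cc+w .
\]
The main theorem of Feola, Giuliani and Pasquali \cite[Theorem 1.4]{FGP} states that for every $n\ge1$ there is a constant of motion $K_n$ with the following features.
\begin{itemize}
\item[$(F1)$] It is analytic on the ball of radius $|\cc|/2$ of $H^{n+1}$, and it differs from its quadratic part by $O(\|u\|_{H^{n+1}}^3)$.
\item[$(F2)$] Its quadratic part is $\int(\partial_x^{n-1}w)^2dx$.
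\item[$(F3)$] It is \emph{local}: it is the integral of an analytic function of $u$ and finitely many of its derivatives.
\end{itemize}

\emph{That theorem is false as stated, so we prove a corrected version.} We obtain $(F1)$ and $(F2)$ for every $n\ge2$, together with $(F3)$ for $n=2$. For $n=1$ we obtain all three in $H^3$. The remaining cases are impossible: $(F2)$ and $(F3)$ are incompatible for $n\ge3$, and $(F1)$ and $(F2)$ are incompatible in $H^2$ for $n=1$.

The proof in \cite{FGP} expands the Riccati equation in the spectral parameter, studies the resulting composition operators, and computes leading coefficients in order to show that none of them vanishes. This last step rests on the recursion \cite[(2.8)]{FGP}, in which the factor $3$ of the term $3p^2\rho^{(n+2)}$, coming from $\rho^3$, is missing. In fact every third leading coefficient vanishes.

We expand in powers of $w$ instead. This gives one generating function $G(z)$, whose terms are all bounded by a single majorant inequality and whose quadratic part is an explicit rational function of $z$. The $n$-th constant of motion is a Taylor coefficient of $G$ if $3\nmid n$, and an integral of $G$ if $3\mid n$. No theory of composition operators and no asymptotics of coefficients are needed.

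Several ingredients are borrowed. The Riccati equation and its conservation law come from \cite{DHH}, and the parametrization \eqref{param} is that of Constantin, Ivanov and Lenells \cite{CIL}. Sobolev norms were obtained by integration in the spectral parameter, for NLS and KdV, by Koch and Tataru \cite{KT} and by Killip, Vi\c san and Zhang \cite{KVZ}. Lemma \ref{rigid} is a standard non-resonance argument, in the spirit of Zakharov and Schulman \cite{ZS}. Testing locality by divisibility of symbols is the method of Sanders and Wang \cite{SW} and of Mikhailov and Novikov \cite{MN}. The gaps at $3\mid n$ are to be expected: equation \eqref{DP} is linked to the Kaup--Kupershmidt hierarchy \cite{DHH,KLOQ}, whose flows have orders prime to $6$. No result of these papers is assumed below.

\subsection{Preliminaries}

Let $x\in\R$ or $x\in\T=\R/2\pi\mathbb Z$. On $\T$ we take $u$ of zero average. Put $\hat u(\xi)=\int ue^{-i\xi x}dx$ and $\jp\xi=(1+\xi^2)^{1/2}$, and let $\mu$ be $(2\pi)^{-1}$ times the Lebesgue measure on $\R$, respectively the counting measure on $\mathbb Z$. We set
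\[
\|u\|_{H^s}^2:=\int\jp\xi^{2s}|\hat u|^2d\mu,\qquad |w|_A:=\int|\hat w|\,d\mu,\qquad H^\infty:=\bigcap_sH^s .
\]
Then $\|w\|_{H^{n-1}}=\|u\|_{H^{n+1}}$, and by Cauchy--Schwarz $|w|_{L^\infty}\le|w|_A\le2^{-1/2}\|u\|_{H^3}$. On $\R$ the paper \cite{FGP} uses the equivalent norm $(\sum_{k\le s}\|\partial_x^ku\|_{L^2}^2)^{1/2}$, for which this constant is $2^{-1/4}$. With either norm,
\begin{equation}\label{ball}
\|u\|_{H^3}<|\cc|/2\quad\Longrightarrow\quad|w|_A\le\tfrac37|\cc| .
\end{equation}
We use no other property of the radius $|\cc|/2$.

\paragraph{Hamiltonian setting.} Equation \eqref{DP} is $u_t=J\nabla H(u)$, with
\[
H(u)=-\int\Big(\frac{\cc u^2}2+\frac{u^3}6\Big)dx,\qquad J=(1-\partial_{xx})^{-1}(4-\partial_{xx})\partial_x .
\]
(The Hamiltonian printed in \cite{FGP} has $-\cc$ in place of $\cc$. This is immaterial, since $\cc\neq0$ is arbitrary.) The symbol of $J$ is $i\omega(\xi)$, where $\omega(\xi)=\xi(4+\xi^2)/(1+\xi^2)$. If $K$ is differentiable on a ball of $H^s$, the bracket
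\[
\{H,K\}(u)=\int\nabla H\,J\nabla K\,dx=-dK(u)[J\nabla H(u)]
\]
is defined at the points of the ball which lie in $H^{s+1}$. We call $K$ a \emph{constant of motion} if it vanishes there. The substitution $K(u)\mapsto\cc^2K(u/\cc)$ carries constants of motion for $\cc=1$ to constants of motion for general $\cc$, and preserves quadratic parts. So \emph{in all computations we take $\cc=1$}.

\paragraph{Space of polynomials.} For $\xi\in\R^\ell$ put
\[
\Lambda(\xi):=1+|\xi_1|+\dots+|\xi_\ell|,\qquad\Omega(\xi):=\omega(\xi_1)+\dots+\omega(\xi_\ell),
\]
and let $\Gamma_\ell:=\{\xi\in\R^\ell:\xi_1+\dots+\xi_\ell=0\}$. A \emph{symbol} is a continuous, symmetric, polynomially bounded function $\kappa$ on $\Gamma_\ell$. It defines the homogeneous polynomial
\[
\kappa[w]:=\int_{\Gamma_\ell}\kappa(\xi)\,\hat w(\xi_1)\cdots\hat w(\xi_\ell)\,d\mu(\xi_1)\cdots d\mu(\xi_{\ell-1}).
\]
For example, $1[w]=\int w^\ell dx$. On $\Gamma_2$ we write $\kappa(\xi)$ for $\kappa(\xi,-\xi)$. By polarization, the values of $\kappa[w]$ on $H^\infty$ determine $\kappa$ on all of $\Gamma_\ell$ if $x\in\R$, and at the points with nonzero integer entries if $x\in\T$.

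Let $K=\sum_{\ell\ge2}\kappa_\ell[w]$ be a formal series. Equation \eqref{DP} says that $\hat w_t=-i\omega\,(\hat w+\frac12\jp\xi^2\widehat{u^2})$. Hence $\{H,K\}$ has no quadratic term, and for $\ell\geq3$ its term of degree $\ell$ has as symbol $i$ times the left-hand side of
\begin{equation}\label{hom}
\Omega(\xi)\,\kappa_\ell(\xi)+\frac{\ell-1}2\Sym\left(\frac{\jp{\xi_1+\xi_2}^2\,\omega(\xi_1+\xi_2)}{\jp{\xi_1}^2\jp{\xi_2}^2}\,\kappa_{\ell-1}(\xi_1+\xi_2,\xi_3,\dots,\xi_\ell)\right)=0 .
\end{equation}
Here $\Sym$ is the average over permutations. We call $(\kappa_\ell)_{\ell\ge2}$ a \emph{conserved sequence} if \eqref{hom} holds on $\Gamma_\ell$ for all $\ell\ge3$. This condition is linear, and it is the same for $\R$ and $\T$.

\subsection{Main result}

Define polynomials by $P_0=0$, $P_1=1$ and $P_{n+1}=(2+\xi^2)P_n-P_{n-1}$. Thus $P_n$ is monic of degree $n-1$ in $\xi^2$, and for $\xi\ne0$
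\begin{equation}\label{cheb}
P_n(\xi)=\frac{S^n-S^{-n}}{S-S^{-1}},\qquad\text{where } S>1,\quad S+S^{-1}=2+\xi^2 .
\end{equation}
In particular $P_n\geq1$ for $n\ge1$, so $P_n(\xi)$ is comparable to $\jp\xi^{2n-2}$.

\begin{teor}[{\bf Constants of motion}]\label{main}
Let $\cc\ne0$ and $n\ge1$. Let $\mathcal B_n$ be the ball of radius $|\cc|/2$ about the origin in $H^{n+1}$ if $n\ge2$, and in $H^3$ if $n=1$. Both on $\R$ and on $\T$ there is a function $K_n:\mathcal B_n\to\R$ with the following properties.
\begin{itemize}
\item[(0)] {\bf Involution:} $\{H,K_n\}=0$.
\item[(i)] {\bf Analyticity:} $K_n$ is the sum of its Taylor series at the origin, which converges uniformly on the complex ball of radius $|\cc|/2$.
\item[(ii)] {\bf Quadratic part:} the Taylor polynomial of order two of $K_n$ is
\[
K_n^{(0)}(u)=\int(\partial_x^{n-1}w)^2dx=\int\xi^{2(n-1)}(1+\xi^2)^2|\hat u|^2d\mu .
\]
\item[(iii)] {\bf Control of Sobolev norms:} there are $\tilde c=\tilde c(n)$ and $C=C(n,\cc)$ such that on $\mathcal B_n$
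\begin{gather}
K_n^{(0)}(u)\le\|u\|_{H^{n+1}}^2\le2\|u\|_{L^2}^2+\tilde c\,K_n^{(0)}(u),\label{equiv}\\
|K_n(u)-K_n^{(0)}(u)|\le C\|u\|_{H^3}\|u\|_{H^{n+1}}^2 .\label{rem}
\end{gather}
\item[(iv)] {\bf Local densities:} $K_n$ is a linear combination of $I_1,\dots,I_n$, where $I_n:\mathcal B_n\to\R$ satisfies (0), (i) and \eqref{rem} with the quadratic part $\int P_n(\xi)|\hat w|^2d\mu$, which is comparable to $\|u\|_{H^{n+1}}^2$. If $3\nmid n$, then
\[
I_n(u)=\int\Psi_n(w,w_x,\dots,\partial_x^{n-1}w)\,dx,
\]
where $\Psi_n$ is a polynomial in $(1+w/\cc)^{\pm1/3},w_x,\dots,\partial_x^{n-1}w$ with at most $2n-2$ derivatives in each monomial. In particular $\Psi_n$ is analytic for $|w|<|\cc|$, and $K_1=I_1$ and $K_2=I_2-2I_1$ are local.
\end{itemize}
\end{teor}

The second theorem shows that the restrictions in Theorem \ref{main} are necessary. In it, \emph{local} means of the form $\int\Psi(u,u_x,\dots,\partial_x^Nu)\,dx$, with $N$ arbitrary and $\Psi$ analytic near the origin.

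\begin{teor}[{\bf Obstructions}]\label{no}
The following hold both on $\R$ and on $\T$.
\begin{itemize}
\item[(a)] If $n\ge3$, no local constant of motion has quadratic part $K_n^{(0)}$.
\item[(b)] If $n\ge3$ and $3\mid n$, no local constant of motion has quadratic part $\int q(\xi)|\hat u|^2d\mu$ with $q$ an even polynomial of degree $2n+2$.
\item[(c)] No constant of motion of class $C^3$ near the origin of $H^2$ has $K_1^{(0)}$ as its Taylor polynomial of order two.
\end{itemize}
\end{teor}

We add three comments on the comparison with \cite[Theorem 1.4]{FGP}.
\begin{itemize}
\item For $n\ge2$, \eqref{rem} gives the cubic bound of \cite{FGP} on the whole ball. There it is stated on balls whose radii $r_n$ shrink to zero.
\item The expansion of the density printed in \cite{FGP} allows at most $n+1$ derivatives of $u$ in each monomial. This contradicts (ii), which involves $2n+2$ derivatives. Item (iv) gives the correct count. It is written in the variables $w,w_x,\dots$, as in Section 2 of that paper.
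\item The first inequality in \eqref{equiv} needs the Fourier norm to hold with constant $1$. In the second, \cite{FGP} has $1$ in place of $2$. That is correct on $\T$, and for $n\le2$. On $\R$ it fails for $n\ge3$, because $\xi^2$ is not $O(\xi^{2n-2})$ as $\xi\to0$.
\end{itemize}

\paragraph{Plan of the paper.} Section \ref{sec2} proves Theorem \ref{main}, and Section \ref{sec3} proves Theorem \ref{no}.

\section{Constants of motion}\label{sec2}

The Lax pair of \cite{DHH} consists of the operators
\[
L=\partial_x^3-\partial_x-\lambda m,\qquad M=\lambda^{-1}\partial_x^2-(1+u)\partial_x+u_x .
\]
Multiplying out and using $m=1+u-u_{xx}$ gives the operator identity
\begin{equation}\label{lax}
LM=(M-3u_x)L+\lambda m_t,\qquad m_t:=-(1+u)m_x-3u_xm .
\end{equation}
For $\rho=\psi_x/\psi$, the equation $L\psi=0$ becomes
\begin{equation}\label{ric}
\rho_{xx}+3\rho\rho_x+\rho^3-\rho=\lambda m .
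\end{equation}
For $z>0$ we put
\begin{equation}\label{param}
k=\frac{z+z^{-1}}{\sqrt3},\qquad\lambda=k^3-k>0,\qquad\e=\frac1k=\frac{\sqrt3\,z}{1+z^2}\in\Big(0,\frac{\sqrt3}2\Big],\qquad\rho=k(1+v).
\end{equation}
Then \eqref{ric} reads
\begin{equation}\label{v}
(3-\e^2+3\e\partial_x+\e^2\partial_x^2)v+\tfrac32\e(v^2)_x+3v^2+v^3=(1-\e^2)w .
\end{equation}
That is, $v=\alpha w-\beta(v^2)-\gamma(v^3)$, where $\alpha,\beta,\gamma$ are the Fourier multipliers
\[
\alpha=\frac{1-\e^2}{d},\qquad\beta=\frac{3+\frac32i\e\zeta}{d},\qquad\gamma=\frac1d,\qquad d(\zeta):=3-\e^2+3i\e\zeta-\e^2\zeta^2 .
\]
For real $\e$ and $\zeta$,
\begin{equation}\label{d}
|d(\zeta)|^2=(3-\e^2)^2+(3+2\e^2)\e^2\zeta^2+\e^4\zeta^4 .
\end{equation}
So \eqref{v} has a unique solution $v$ which is a formal power series in $w$ without constant term. Its term of degree $\ell$ is the multilinear Fourier multiplier with kernel $V_\ell(z;\xi_1,\dots,\xi_\ell)$, where $V_1=\alpha(\xi_1)$ and, with $\zeta=\xi_1+\dots+\xi_\ell$,
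\begin{equation}\label{rec}
V_\ell=-\beta(\zeta)\sum_{\ell_1+\ell_2=\ell}V_{\ell_1}\otimes V_{\ell_2}-\gamma(\zeta)\sum_{\ell_1+\ell_2+\ell_3=\ell}V_{\ell_1}\otimes V_{\ell_2}\otimes V_{\ell_3}.
\end{equation}
Our generating function is the formal series
\begin{equation}\label{G}
G(z):=\frac{3(1-z^4)}{(1-z^2+z^4)^2}\int(3v^2+v^3)\,dx=\sum_{\ell\ge2}G_\ell(z)[w].
\end{equation}
The symbol $G_\ell(z;\xi)$ is the prefactor times $\Sym\big(3\sum V_{\ell_1}\otimes V_{\ell_2}+\sum V_{\ell_1}\otimes V_{\ell_2}\otimes V_{\ell_3}\big)$. It is a rational function of $z$ and $\xi$, the same for $\R$ and $\T$. For real $z$ we have $G_\ell(z;-\xi)=\overline{G_\ell(z;\xi)}$.

\subsection{Analyticity and conservation of the generating function}

\begin{lem}\label{bound}
There are absolute constants $\delta,C>0$ such that, for all $\ell\ge2$ and $\xi\in\Gamma_\ell$, the function $G_\ell(\cdot\,;\xi)$ has no pole and is bounded by $C2^\ell$ on the set
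\[
\mathcal D(\xi):=[0,\infty)\cup\{z\in\mathbb C:|z|\le\delta/\Lambda(\xi)\}.
\]
\end{lem}

\begin{proof}
We claim that, if $z\ge0$ or if $|z|(1+|\zeta|)\le\delta$, then
\[
|\alpha(\zeta)|\le\tfrac{82}{243},\qquad|\beta(\zeta)|\le\tfrac43,\qquad|\gamma(\zeta)|\le\tfrac49 .
\]
For $z\ge0$ we have $\e^2\le\frac34$. Then \eqref{d} gives $|d|\ge3-\e^2$, so that $|\alpha|\le\frac13$, and $|d|^2\ge\frac{81}{16}+3\e^2\zeta^2$, which gives the other two bounds. In the second case the claim holds for small $\delta$, because $(\alpha,\beta,\gamma)\to(\frac13,1,\frac13)$ as $(\e,\e\zeta)\to0$.

Let $a_\ell$ be the supremum of $2^{-\ell}|V_\ell(z;\xi)|$ over $\xi\in\R^\ell$ and $z\in\mathcal D(\xi)$. Let $\Sigma_N=a_1+\dots+a_N$ and $\Sigma_0=0$. Deleting entries of $\xi$ can only enlarge $\mathcal D(\xi)$, so \eqref{rec} yields
\[
\Sigma_N\le\tfrac{41}{243}+\tfrac43\Sigma_{N-1}^2+\tfrac49\Sigma_{N-1}^3 .
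\]
The right-hand side equals $\frac13$ when $\Sigma_{N-1}=\frac13$. By induction $\Sigma_N\le\frac13$ for all $N$. Hence $2^{-\ell}|G_\ell|$ is at most $\frac39+\frac1{27}$ times the modulus of the prefactor in \eqref{G}, which is bounded on $[0,\infty)$ and near $0$.
\end{proof}

\begin{lem}\label{cons}
For each $z>0$ the sequence $(G_\ell(z))_{\ell\ge2}$ is conserved.
\end{lem}

\begin{proof}
Take $x\in\R$ and $w\in H^\infty$. All identities are between formal power series in $w$, whose terms of positive degree lie in $H^\infty$. We write $F_t:=dF(w)[m_t]$; this derivation commutes with $\partial_x$.

Let $L_\rho,M_\rho$ be obtained from $L,M$ by replacing $\partial_x$ with $\partial_x+\rho$. This replacement preserves commutators with functions, so it preserves \eqref{lax}. Equation \eqref{ric} says that $L_\rho1=0$. Consequently
\[
L_\rho f=\mathcal Lf_x,\qquad\mathcal L:=\partial_x^2+3\rho\partial_x+3\rho_x+3\rho^2-1 .
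\]
Applying \eqref{lax} to the function $1$ gives $\mathcal L\phi_x=\lambda m_t$, where $\phi:=M_\rho1$. Differentiating \eqref{ric} gives $\mathcal L\rho_t=\lambda m_t$. The part of $\mathcal L$ of degree zero has symbol $k^2d(\zeta)\ne0$, so $\mathcal L$ is injective on formal series. Therefore $\rho_t=\phi_x$.

Thus $v_t=\e\phi_x$, and $w_t=-\partial_x(4-\partial_{xx})(u+u^2/2)$. By \eqref{v}, each homogeneous term of $(3v^2+v^3)_t$ is then the $x$-derivative of a function in $H^\infty$, and its integral vanishes. So $\{H,G(z)\}=0$ in every degree, which on $\R$ is equivalent to \eqref{hom}.
\end{proof}

Write $G_\ell(z;\xi)=\sum_{j\ge0}g_{\ell,j}(\xi)z^j$ near $z=0$. Cauchy's estimate and Lemma \ref{bound} give
\begin{equation}\label{cauchy}
|g_{\ell,j}(\xi)|\le C2^\ell\,(\Lambda(\xi)/\delta)^j .
\end{equation}
Since \eqref{hom} is linear, $(g_{\ell,j})_{\ell\ge2}$ is a conserved sequence for each $j$.

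\subsection{Computation of the quadratic part}

Let
\[
h(t):=\frac t{1+t+t^2}=\frac{t-t^2}{1-t^3}=\sum_{n\ge1}\chi(n)t^n,
\]
where $\chi(n)=1,-1,0$ for $n\equiv1,2,0\pmod3$ respectively.

\begin{lem}\label{quad}
For $\xi\ne0$ and $S$ as in \eqref{cheb},
\begin{equation}\label{G2}
z^2G_2(z;\xi)=\frac{h(Sz^2)-h(z^2/S)}{S-S^{-1}} .
\end{equation}
In particular $g_{2,2n-2}=\chi(n)P_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Put $Y=z^2+z^{-2}$ and $y=2+\xi^2=S+S^{-1}$. Since $3/\e^2=Y+2$, formula \eqref{d} becomes $|d(\xi)|^2=\e^4(Y^2+Yy+y^2-3)$. The symbol $G_2$ is the prefactor in \eqref{G} times $3(1-\e^2)^2/|d(\xi)|^2$, and $1-\e^2=(1-z^2+z^4)/(1+z^2)^2$. Hence
\[
z^2G_2=\frac{z^{-2}-z^2}{Y^2+Yy+y^2-3}.
\]
On the other hand $1/h(t)=t+1+t^{-1}$, so
\[
\frac1{h(z^2/S)}-\frac1{h(Sz^2)}=(S-S^{-1})(z^{-2}-z^2),\qquad\frac1{h(z^2/S)\,h(Sz^2)}=Y^2+Yy+y^2-3 .
\]
Dividing these two identities gives \eqref{G2}. The last assertion follows from \eqref{cheb}.
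\end{proof}

\subsection{The conserved quantities $I_n$}

\begin{lem}\label{rigid}
A conserved sequence with $\kappa_2=0$ vanishes identically.
\end{lem}

\begin{proof}
For $\ell\ge3$ the rational function $\Omega$ is nonzero at $(1,1,-2,0,\dots,0)$, hence on a dense subset of $\Gamma_\ell$. So by \eqref{hom} and continuity, $\kappa_{\ell-1}=0$ implies $\kappa_\ell=0$.
\end{proof}

\begin{prop}\label{symb}
For every $n\ge1$ there is a conserved sequence $(\kappa_\ell)_{\ell\ge2}$ with
\begin{equation}\label{kappa}
\kappa_2=P_n,\qquad\kappa_\ell(-\xi)=\overline{\kappa_\ell(\xi)},\qquad|\kappa_\ell(\xi)|\le C_n2^\ell\Lambda(\xi)^{2n-2}.
\end{equation}
\end{prop}

\begin{proof}
If $3\nmid n$, take $\kappa_\ell:=\chi(n)\,g_{\ell,2n-2}$ and use \eqref{cauchy} and Lemma \ref{quad}.

Let $3\mid n$. By Lemmas \ref{quad} and \ref{rigid}, $g_{\ell,2n-2}=0$ for \emph{all} $\ell$. Define
\[
\kappa_\ell(\xi):=\frac{3\sqrt3}\pi\int_0^\infty R_\ell(z;\xi)\,z^{1-2n}\,dz,\qquad R_\ell:=G_\ell-\sum_{j=0}^{2n-3}g_{\ell,j}z^j .
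\]
Put $\tau=\delta/\Lambda(\xi)$. Lemma \ref{bound}, estimate \eqref{cauchy} and the vanishing of $g_{\ell,2n-2}$ give
\[
|R_\ell|\le C_n2^\ell(z/\tau)^{2n-1}\quad(0<z\le\tau/2),\qquad|R_\ell|\le C_n2^\ell(z/\tau)^{2n-3}\quad(z\ge\tau/2).
\]
So the integral converges absolutely, depends continuously on $\xi$, and is $O(2^\ell\tau^{2-2n})$. This is the bound in \eqref{kappa}. For each $z$ the sequence $(R_\ell(z))_{\ell\ge2}$ satisfies \eqref{hom} and the reality condition, hence so does $(\kappa_\ell)$.

It remains to compute $\kappa_2$. As $\chi$ has period $3$, we have $h(t)-\sum_{j\le n}\chi(j)t^j=t^nh(t)$. Thus, by \eqref{G2},
\[
R_2\,z^{1-2n}=\frac{S^nh(Sz^2)-S^{-n}h(z^2/S)}{(S-S^{-1})\,z}.
\]
For every $a>0$,
\[
\int_0^\infty h(az^2)\frac{dz}z=\frac12\int_0^\infty\frac{dt}{1+t+t^2}=\frac\pi{3\sqrt3}.
\]
Hence $\kappa_2=P_n$ by \eqref{cheb}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

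With the symbols of Proposition \ref{symb}, set $I_n(u):=\sum_{\ell\ge2}\kappa_\ell[w]$.

\paragraph{Convergence.} Let $\xi\in\Gamma_\ell$, and let $\xi_a$ and $\xi_b$ be its entries of largest and second largest modulus. Then $|\xi_a|\le(\ell-1)|\xi_b|$, so $\Lambda(\xi)\le2\ell\jp{\xi_b}$. It follows that
\[
\Lambda(\xi)^{2n-2}\le(2\ell)^{2n-2}\sum_{a<b}\jp{\xi_a}^{n-1}\jp{\xi_b}^{n-1}.
\]
By \eqref{kappa} and Young's convolution inequality, for real or complex $w$,
\[
|\kappa_\ell[w]|\le C_n\,\ell^{2n}\,(2|w|_A)^{\ell-2}\,\|w\|_{H^{n-1}}^2 .
\]
On $\mathcal B_n$, and on the corresponding complex ball, $2|w|_A\le\frac67$ by \eqref{ball}. So the series converges uniformly. Its sum is holomorphic, is real for real $u$, and satisfies (i) and \eqref{rem} with quadratic part $\int P_n|\hat w|^2d\mu$.

\paragraph{Involution.} The series can be differentiated term by term. For $u\in\mathcal B_n\cap H^\infty$, each homogeneous term of $\{H,I_n\}(u)$ vanishes by \eqref{hom}. Property (0) for $I_n$ follows by density.

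\paragraph{The functions $K_n$.} Since $P_j$ is monic of degree $j-1$ in $\xi^2$, there are real numbers $a_{nj}$ with $\xi^{2n-2}=\sum_{j=1}^na_{nj}P_j$. Set $K_n:=\sum_{j=1}^na_{nj}I_j$. As $\mathcal B_n\subset\mathcal B_j$ for $j\le n$, this function satisfies (0), (i), (ii) and \eqref{rem}. The bounds \eqref{equiv} follow from the elementary inequalities
\[
\xi^{2n-2}\jp\xi^4\le\jp\xi^{2n+2}\le2+\tilde c\,\xi^{2n-2}\jp\xi^4 .
\]

\paragraph{Local densities.} Let $3\nmid n$, so that $I_n$ is $\chi(n)$ times the coefficient of $z^{2n-2}$ in $G$. Expand $v=\sum_jv^{(j)}z^j$ in \eqref{v}. Order zero gives $1+v^{(0)}=m^{1/3}$. Order $j\geq1$ expresses $3m^{2/3}v^{(j)}$ as a polynomial in $w$, the earlier $v^{(i)}$ and their derivatives. Every derivative in \eqref{v} carries a factor $\e=O(z)$. By induction, $v^{(j)}$ is the Taylor series of a polynomial in $m^{\pm1/3},w_x,w_{xx},\dots$ with at most $j$ derivatives in each monomial.

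Therefore $I_n$ has a density of this form, with at most $2n-2$ derivatives in each monomial, which vanishes to second order at $w=0$. If a monomial contains $\partial_x^aw$ with $a\ge n$, its other factors carry at most $n-2$ derivatives in total. Integrating by parts $a-n+1$ times leaves only factors of order at most $n-1$. This defines $\Psi_n$.

In each monomial of $\Psi_n$, at most two factors $\partial_x^{n-1}w$ occur when $n\ge2$, and all lower derivatives lie in $H^1\subset L^2\cap L^\infty$. Since $|w|_{L^\infty}\le\frac37$, the Taylor series of $\Psi_n$ can be integrated term by term, and $I_n=\int\Psi_n\,dx$ on $\mathcal B_n$. This proves (iv). \qed

\medskip
For example, $I_1=G(0)=9\int\big(1+\frac w3-m^{1/3}\big)dx=\int\big(w^2-\frac59w^3+\dots\big)dx$.

\section{Three-wave resonances}\label{sec3}

We now prove Theorem \ref{no}, using only the cubic term of $\{H,K\}=0$. On $\Gamma_3$ put
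\[
\Pi:=\jp{\xi_1}^2\jp{\xi_2}^2\jp{\xi_3}^2,\qquad\sigma:=\xi_1^2+\xi_1\xi_2+\xi_2^2 .
\]
From $\omega(\xi)=\xi+3\xi/\jp\xi^2$ one computes
\begin{equation}\label{Om}
\Pi\,\Omega=-3\,\xi_1\xi_2\xi_3\,(3+\sigma).
\end{equation}
So \eqref{hom} with $\ell=3$ reads
\begin{equation}\label{three}
Q(\xi_1)+Q(\xi_2)+Q(\xi_3)=-9\,\xi_1\xi_2\xi_3\,(3+\sigma)\,\kappa_3,\qquad Q(\xi):=\xi(1+\xi^2)(4+\xi^2)\kappa_2(\xi).
\end{equation}

Let $K$ be a local constant of motion. Its constant and linear terms contribute only a constant and a multiple of the mass $\int u\,dx$, so we discard them. Its quadratic and cubic terms are integrals of differential polynomials in $u$. Hence $q:=\jp\xi^4\kappa_2$ and $p:=\Pi\kappa_3$ are polynomials, and \eqref{three} gives
\begin{equation}\label{poly}
\Pi\cdot\big(Q(\xi_1)+Q(\xi_2)+Q(\xi_3)\big)=-9\,\xi_1\xi_2\xi_3\,(3+\sigma)\,p .
\end{equation}
Both sides are polynomials in $\xi_1,\xi_2$. Whether $x\in\R$ or $x\in\T$, they agree at all integer points with $\xi_1\xi_2\xi_3\ne0$. So they agree at all complex points.

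\paragraph{Proof of (a).} Here $Q(\xi)=\xi^{2n+3}+5\xi^{2n+1}+4\xi^{2n-1}$. Evaluate \eqref{poly} at $(\xi,-\xi-\eta,\eta)$ and differentiate in $\eta$ at $\eta=0$:
\[
(1+\xi^2)^2\big(Q'(0)-Q'(\xi)\big)=9\,\xi^2(3+\xi^2)\,p(\xi,-\xi,0).
\]
Thus $Q'(i\sqrt3)=Q'(0)$. But for $n\ge3$ we have $Q'(0)=0$, while
\[
Q'(i\sqrt3)=(-3)^{n-1}\big(9(2n+3)-15(2n+1)+4(2n-1)\big)=4(2-n)(-3)^{n-1}\ne0 .
\]

\paragraph{Proof of (b).} Here $Q=\omega q$. The homogeneous part of top degree on the left of \eqref{poly} is a nonzero multiple of
\[
(\xi_1\xi_2\xi_3)^2\,\big(\xi_1^{2n+3}+\xi_2^{2n+3}+\xi_3^{2n+3}\big).
\]
If $3\mid n$, this equals $3$ at the point $(1,e^{2\pi i/3},e^{4\pi i/3})$. The part of top degree on the right is divisible by $\sigma$, which vanishes at that point. This is a contradiction.

\paragraph{Proof of (c).} Suppose that $K$ is such a function, and let $K^{(1)}$ be its cubic Taylor term. Then $|K^{(1)}(u)|\le C\|w\|_{L^2}^3$. The constants of motion $K$ and $I_1$ have the same quadratic part. Subtracting the cubic terms of $\{H,K\}=0$ and $\{H,I_1\}=0$, we find that $K^{(1)}(u)+\frac59\int w^3dx$ is invariant under the linear flow $e^{tJ}$ on $H^\infty$. This flow preserves $\|w\|_{L^2}$, so
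\[
\Big|\int w^3dx-\int(e^{tJ}w)^3dx\Big|\le C'\|w\|_{L^2}^3\qquad\text{for all }t .
\]
The second integral has symbol $e^{it\Omega}$, and by \eqref{Om} we have $\Omega\ne0$ whenever $\xi_1\xi_2\xi_3\ne0$. By dominated convergence, its average over $0\le t\le T$ tends to zero as $T\to\infty$. Hence $|\int w^3dx|\le C'\|w\|_{L^2}^3$ for all $w\in H^\infty$.

Now take $w(x)=f(Nx)$, where $f\in C_c^\infty(-1,1)$, $\int f=0$ and $\int f^3\ne0$. The left-hand side is of order $N^{-1}$ and the right-hand side is of order $N^{-3/2}$. This is a contradiction for large $N$. \qed

\end{document}
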